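\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\centerline{AN ELEMENTARY PROOF OF THE LIPSCHITZ STABILITY}
\centerline{OF SUBSPACES OF $c_0$}
\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{Abstract}
\medskip

We give a short proof of the theorem of Godefroy, Kalton and Lancien that a
Banach space which is Lipschitz isomorphic to a subspace of $c_0$ embeds
linearly into $c_0$. It uses only the Hahn--Banach theorem, Baire's theorem
and weak-star compactness. In particular it needs neither the Gorelik
principle nor finite dimensional decompositions. The Lipschitz rigidity of
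$c_0$ follows in the usual way. The argument also applies to Lipschitz
quotients, and it leads to the best possible constants.

\section{INTRODUCTION}

How much of the linear structure of a Banach space is determined by its
metric, up to Lipschitz equivalence? According to the recent preprint [O],
even separable spaces can be Lipschitz isomorphic without being linearly
isomorphic. Most positive results are obtained by differentiating the
isomorphism, a method which is not available for maps into $c_0$. Godefroy,
Kalton and Lancien [G-K-L] nevertheless proved that linear embeddability into
$c_0$ is a Lipschitz invariant, and they deduced that $c_0$ is determined by
its Lipschitz structure. This note gives a simpler proof of their theorem.

The proof in [G-K-L] has two steps. Given a Lipschitz isomorphism $U$ from a
subspace of $c_0$ onto $X$, one first shows that the norm
$x^*\mapsto\Lip(x^*\circ U)$ on $X^*$ satisfies an inequality of Kadec--Klee
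type. This is done with the Gorelik principle of [J-L-S], which rests on
Brouwer's fixed point theorem and on Bartle--Graves selections. One then shows
that such an inequality forces $X$ to embed into $c_0$. For this, [G-K-L]
adapts a construction of Kalton and Werner [K-W] and applies Alspach's theorem
[Al] on quotients of $c_0$. An easier route for the second step was found in
[J-L-P-S]. It treats spaces with a shrinking finite dimensional decomposition
by a blocking argument, and reduces to that case through a theorem of Johnson
and Rosenthal and a three-space argument. The Gorelik principle followed by
this route is the simplest earlier proof known to us. It is the one presented
in the monograph of Baudier and Lancien ([B-L], Theorem 5.4.2 and Chapter 8),
where the theorem is counted among those which still require the Gorelik
principle.

Section 2 keeps the plan and the norm of [G-K-L], and replaces the proofs of
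both steps. In the linear step (Theorem 2.4) the embedding is written down
directly. Its coordinates are normalized differences between points of
successive finite weak-star nets of the dual ball, and the lower estimate is a
telescoping sum. In the non linear step, the role of the Gorelik principle was
to lift vectors of $X$ into a prescribed subspace of finite codimension.
Instead, we lift them without any constraint and subtract two of the lifts, so
that their first coordinates nearly cancel. We have then no control on the
position of the lifts inside a certain ball. This does not matter, because a
real Lipschitz function has almost maximal slope throughout a well chosen ball
(Lemma 2.5). The proof of Theorem 2.1 obtained in this way is self-contained.
The passage from subspaces of $c_0$ to $c_0$ itself (Theorem 2.2) is that of
[G-K-L], and it quotes the same two classical results.

Section 3 is not needed for these theorems. It records that the proof covers
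Lipschitz quotient maps, and that a small modification gives the optimal
distortion.

Two of our tools have well known ancestors. The use of successive nets is
modelled on the proof of Grothendieck's theorem that a norm compact set lies
in the closed convex hull of a null sequence ([L-T], Proposition 1.e.2).
Lemma 2.5 is a weak form of almost Fr\'echet differentiability, and it would
follow from the much deeper theorem of Preiss [P]. Our direct proof combines
the standard category argument for Asplund's theorem [As] with the device of a
segment of almost maximal slope, for which see [B-J-L-P-S] and [J-L-P-S].
Differentiability of real valued functions was already applied to Lipschitz
quotients in [B-J-L-P-S], to show that they preserve Asplund spaces.

\medskip
{\sl Notation}: Banach spaces are real, and subspaces and balls are closed.
The coordinates of a sequence $y$ are written $y(i)$, and $\Lip(U)$ is the
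Lipschitz constant of a map $U$. A Lipschitz isomorphism is a Lipschitz
bijection with Lipschitz inverse. We say that $X$ embeds linearly into $c_0$
with distortion at most $D$ if there is a linear map $T:X\to c_0$ with
$\|Tx\|\le\|x\|\le D\|Tx\|$ for all $x\in X$.

\section{THE ISOMORPHIC THEOREMS}

Here are the two results of [G-K-L] to be proved.

\begin{Thm}
Let $X$ and $Y$ be Lipschitz isomorphic Banach spaces. If $Y$ is linearly
isomorphic to a subspace of $c_0$, then so is $X$.
\end{Thm}

\begin{Thm}
Every Banach space which is Lipschitz isomorphic to $c_0$ is linearly
isomorphic to $c_0$.
\end{Thm}

We begin with the linear step. The next condition is the Lipschitz weak-star
Kadec--Klee property of [G-K-L], with the constant absorbed into a second norm.

\begin{Def}
Let $X$ be a separable Banach space. A norm $N$ on $X^*$ has {\sl property}
(K) if
$$\liminf_{k}\big(N(x_k^*)-\|x_k^*-x^*\|\big)\ge N(x^*)$$
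whenever the sequence $(x_k^*)$ converges weak-star to $x^*$.
\end{Def}

\begin{Thm}
Let $X$ be a separable Banach space, and let $N$ be a norm on $X^*$ with
property {\rm (K)} such that $\|\cdot\|\le N\le M\|\cdot\|$. Then for every
$\eps>0$, $X$ embeds linearly into $c_0$ with distortion at most $M+\eps$.
\end{Thm}

\begin{proof}
Let $B$ be the unit ball of $X^*$. Take a dense sequence $(u_i)$ in the unit
ball of $X$. The norm $|x^*|_w=\sum_i2^{-i}|x^*(u_i)|$ induces the weak-star
topology on $B$, and makes $B$ a compact metric space. Put
$\eps_n=2^{-n-2}\eps$ for $n\ge0$.

Let $n\ge1$. By (K), each $x^*\in B$ has a weak-star neighbourhood in $B$ all
of whose points $y^*$ satisfy
\begin{equation}\label{net}
|y^*-x^*|_w\le\eps_n^2\quad\text{and}\quad
\|y^*-x^*\|\le N(y^*)-N(x^*)+\eps_n .
\end{equation}
Finitely many of these neighbourhoods cover $B$. Hence there are a finite set
$F_n\subset B$ and a map $\pi_n:B\to F_n$ such that \eqref{net} holds for
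every $y^*\in B$ with $x^*=\pi_ny^*$. We also put $\pi_0y^*=0$. Since
$\|\cdot\|\le N$, the second inequality in \eqref{net} remains true for $n=0$.

For $n=0,1,2,\dots$ in turn, list the finitely many functionals
$$\frac{y^*-\pi_ny^*}{\|y^*-\pi_ny^*\|+\eps_n},\qquad y^*\in F_{n+1}.$$
They belong to $B$, and those listed at a stage $n\ge1$ satisfy
$|\cdot|_w\le\eps_n$. The list is therefore a weak-star null sequence in $B$,
and its terms are the coordinates of an operator $T:X\to c_0$ with
$\|T\|\le1$.

Let $x\in X$, $y^*\in B$ and $m\ge1$. Put $y_m^*=\pi_my^*$, and then
$y_n^*=\pi_ny_{n+1}^*$ for $n=m-1,\dots,0$. Since $y_0^*=0$ and
$y_{n+1}^*\in F_{n+1}$,
\begin{align*}
|(\pi_my^*)(x)|
&\le\sum_{n=0}^{m-1}|(y_{n+1}^*-y_n^*)(x)|
 \le\|Tx\|\sum_{n=0}^{m-1}\big(\|y_{n+1}^*-y_n^*\|+\eps_n\big)\\
&\le\|Tx\|\sum_{n=0}^{m-1}\big(N(y_{n+1}^*)-N(y_n^*)+2\eps_n\big)
 \le(M+\eps)\|Tx\|.
\end{align*}
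As $m\to\infty$, $\pi_my^*$ tends weak-star to $y^*$. Taking the supremum over
$y^*\in B$, we obtain $\|x\|\le(M+\eps)\|Tx\|$.
\end{proof}

The non linear step requires one fact about real valued functions.

\begin{Lem}
Let $E\ne\{0\}$ be a Banach space with separable dual, let $g:E\to\mathbb R$
be Lipschitz, and let $\ell<\Lip(g)$. There exist $a\in E$ and
$e\in E\setminus\{0\}$ such that
$$g(y)-g(y-e)\ge\ell\|e\|\qquad\text{whenever }\|y-a\|\le\|e\|.$$
\end{Lem}

\begin{proof}
For $u\in E$, let
$$p(u)=\sup\Big\{\frac{g(b+tu)-g(b)}{t};\ b\in E,\ t>0\Big\}.$$
The function $p$ is positively homogeneous and subadditive, and its supremum
on the unit sphere is $\Lip(g)$. In particular it is continuous. Fix $\eps>0$
with $\ell+3\eps<\Lip(g)$. The open set
$O=\{u;\ p(u)>(\ell+3\eps)\|u\|\}$ is non empty and does not contain $0$.

Let $(e_j^*)$ be a norm dense sequence in $E^*$, and consider the closed sets
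$$A_j=\{z\in E;\ p(v)-p(z)\ge e_j^*(v-z)-\eps\|v-z\|
\text{ for all }v\in E\}.$$
They cover $E$. Indeed, given $z$, the Hahn--Banach theorem provides
$e^*\in E^*$ with $e^*\le p$ and $e^*(z)=p(z)$, and then $z\in A_j$ as soon as
$\|e_j^*-e^*\|\le\eps$. By Baire's theorem, some $A_j$ contains a ball with
centre $u\in O$ and radius $s\|u\|$, where $s>0$. Write the inequality
defining $A_j$ for $z=u\pm h$ and $v=u$, and add. This gives
\begin{equation}\label{smooth}
p(u+h)+p(u-h)\le2p(u)+2\eps\|h\|\qquad\text{for }\|h\|\le s\|u\|.
\end{equation}
By the definition of $p((2+s)u)$, there are $b\in E$ and $t>0$ with
$$g(b+(2+s)tu)-g(b)\ge(2+s)p(tu)-\eps s\|tu\|.$$
Both \eqref{smooth} and the condition $u\in O$ are preserved when $u$ is
replaced by $tu$, so we may assume that $t=1$.

Put $e=su$ and $a=b+u+e$, and let $y=a+h$ with $\|h\|\le\|e\|$. The successive
differences of the four points $b$, $y-e$, $y$, $b+(2+s)u$ are $u+h$, $e$ and
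$u-h$. Hence
\begin{align*}
g(y)-g(y-e)&\ge g(b+(2+s)u)-g(b)-p(u+h)-p(u-h)\\
&\ge s\,p(u)-3\eps\|e\|\ \ge\ \ell\|e\|.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem 2.1]
We may assume that $X\ne\{0\}$. There is a Lipschitz isomorphism $U$ from a
subspace $E$ of $c_0$ onto $X$. Thus $X$ is separable, and so is $E^*$, which
is a quotient of $\ell_1$. After multiplying $U$ by a constant we have
$\Lip(U^{-1})=1$, so that for all $a\in E$ and $x\in X$
\begin{equation}\label{lift}
\text{there is $y\in E$ with}\quad Uy=Ua+x\quad\text{and}\quad
\|y-a\|\le\|x\|.
\end{equation}
Following [G-K-L], put $L(x^*)=\Lip(x^*\circ U)$ for $x^*\in X^*$. By
\eqref{lift}, $L$ is a norm and $\|\cdot\|\le L\le\Lip(U)\|\cdot\|$. In view
of Theorem 2.4, it suffices to show that $2L$ has property (K).

Let $x_k^*=x^*+z_k^*$, where $(z_k^*)$ is weak-star null, hence bounded. By
passing to subsequences we may assume that $L(x_k^*)\to\alpha$ and
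$\|z_k^*\|\to\beta$, and we have to prove that $2\alpha\ge2L(x^*)+\beta$.

Let $g=x^*\circ U$ and $\ell<L(x^*)$. Take $a$ and $e$ from Lemma 2.5, and
write $\|e\|=2r$. Choose $x_k\in X$ with $\|x_k\|\le r$ and
$z_k^*(x_k)\to r\beta$. By \eqref{lift} there are $y_k\in E$ with
$Uy_k=Ua+x_k$ and $\|y_k-a\|\le r$. For each fixed $w\in E$,
$$z_k^*(Uy_k-Uw)=z_k^*(x_k)+z_k^*(Ua-Uw)\longrightarrow r\beta,$$
and therefore, as $k\to\infty$,
\begin{equation}\label{test}
L(x_k^*)\,\|y_k-w\|\ge x_k^*(Uy_k-Uw)=g(y_k)-g(w)+r\beta+o(1).
\end{equation}

It remains to choose $w$. After a further extraction, $(y_k)$ converges
coordinatewise and $(g(y_k))$ converges. Let $\delta>0$. The set
$I=\{i;\ |e(i)|>\delta\}$ is finite, so there is $j$ such that for all
$k\ge j$
$$|g(y_k)-g(y_j)|\le\delta\qquad\text{and}\qquad
|y_k(i)-y_j(i)|\le\delta\quad(i\in I).$$
Take $w=y_j-e$, and let $k\ge j$. The vectors $e$ and $y_k-y_j$ have norm at
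most $2r$, and in each coordinate one of them has modulus at most $\delta$.
Their sum is $y_k-w$, so $\|y_k-w\|\le2r+\delta$. On the other hand, Lemma 2.5
at the point $y_j$ gives $g(y_k)-g(w)\ge2r\ell-\delta$. Now \eqref{test}
yields
$$(2r+\delta)\alpha\ge2r\ell-\delta+r\beta .$$
Since $r$ does not depend on $\delta$, we get $2\alpha\ge2\ell+\beta$. We
conclude by letting $\ell$ tend to $L(x^*)$.
\end{proof}

A Banach space is an $\mathcal L_\infty$ space if, for some constant $C$, each
of its finite dimensional subspaces lies in a finite dimensional subspace $F$
which is $C$-isomorphic to $\ell_\infty^{\dim F}$. This property is invariant
under linear isomorphisms, and $c_0$ has it. As in [G-K-L], we use the
following theorems of Heinrich and Mankiewicz, and of Johnson and Zippin.

\smallskip\noindent
(a) A Banach space which is Lipschitz isomorphic to an $\mathcal L_\infty$
space is an $\mathcal L_\infty$ space ([H-M]).

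\smallskip\noindent
(b) An infinite dimensional $\mathcal L_\infty$ subspace of $c_0$ is linearly
isomorphic to $c_0$ ([J-Z]).

\begin{proof}[Proof of Theorem 2.2]
Let $X$ be Lipschitz isomorphic to $c_0$. Then $X$ is not locally compact, so
it is infinite dimensional. It is an $\mathcal L_\infty$ space by (a), and it
is linearly isomorphic to a subspace of $c_0$ by Theorem 2.1. Hence (b)
applies.
\end{proof}

\section{LIPSCHITZ QUOTIENTS AND BEST CONSTANTS}

A Lipschitz map $U:E\to X$ is a {\sl Lipschitz quotient map} ([B-J-L-P-S]) if
there is $C>0$ such that, for all $a\in E$ and $r>0$, the image of the ball
with centre $a$ and radius $r$ contains the ball with centre $Ua$ and radius
$r/C$. This says that $CU$ satisfies \eqref{lift}. The proof of Theorem 2.1
used nothing else about $U$, so it shows that a Lipschitz quotient of a
subspace of $c_0$ embeds linearly into $c_0$. The closest earlier result that
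we know is Dutrieux's estimate [D] for the Szlenk index of a Lipschitz
quotient. A more careful choice of the point $w$ removes the factor $2$ from
the distortion.

\begin{Prop}
Let $E$ be a subspace of $c_0$, let $X$ be a Banach space, and let $U:E\to X$
be a $\lambda$-Lipschitz map which satisfies \eqref{lift}. Then for every
$\eps>0$, $X$ embeds linearly into $c_0$ with distortion at most
$\lambda+\eps$.
\end{Prop}

\begin{proof}
We keep the notation of the proof of Theorem 2.1. By Theorem 2.4 it is enough
to show that $L$ has property (K), that is, $\alpha\ge L(x^*)+\beta$.

The vectors $f_k=y_k-a$ converge coordinatewise to some $f\in\ell_\infty$ with
$\|f\|\le r$. Let $f_k'(i)$ be the point nearest to $f_k(i)$ in the interval
with endpoints $0$ and $f(i)$. Then $|f_k'(i)|\le|f_k(i)|$, so $f_k'\in c_0$.
The sequence $(f_k-f_k')$ is bounded and coordinatewise null, hence weakly
null in $c_0$. By Mazur's theorem, some convex combination $v\in E$ of the
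$f_k$ is within $\delta$ of the corresponding combination $v'$ of the $f_k'$.
Each $v'(i)$ lies between $0$ and $f(i)$, so $\|f-v\|\le r+\delta$. By using
only large indices $k$, we also ensure that $|f(i)-v(i)|\le\delta$ for
$i\in I$.

Considering separately $i\in I$ and $i\notin I$, we find that
$\|f-v\pm e/2\|\le r+3\delta/2$. Outside a finite set of coordinates we have
$|v(i)|+|e(i)|\le\delta$ and $|f_k(i)|\le r$, while on that finite set $f_k$
tends uniformly to $f$. Consequently, for large $k$,
$$\|f_k-v\pm e/2\|\le r+2\delta .$$
In other words, the point $w=a+v-e/2$ of $E$ is within $r+2\delta$ of both
$y_k$ and $y_k-e$. By Lemma 2.5 at the point $y_k$,
$$g(y_k)-g(w)\ge2r\ell+g(y_k-e)-g(w)\ge2r\ell-(r+2\delta)L(x^*).$$
Thus \eqref{test} gives
$(r+2\delta)\alpha\ge2r\ell-(r+2\delta)L(x^*)+r\beta$. Let $\delta$ tend to
$0$, divide by $r$, and let $\ell$ tend to $L(x^*)$.
\end{proof}

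\begin{Rem}
1) For a Lipschitz isomorphism $U$ from a subspace $E$ of $c_0$ onto $X$,
Proposition 3.1 applies with $\lambda=\Lip(U)\Lip(U^{-1})$. The bound obtained
for $E=c_0$ in the proof of ([G-K-L], Proposition 3.2) is $\lambda^3+\eps$.
For a linear quotient map any $\lambda>1$ will do, and we recover Alspach's
theorem [Al].

\medskip
2) Let $0<c\le1$. The norm of a separable space $X$ is $c$-Lipschitz weak-star
Kadec--Klee in the sense of [G-K-L] exactly when $N=c^{-1}\|\cdot\|$ has
property (K). Theorem 2.4 then gives the distortion $1/c+\eps$, in place of
the bound $1/c^2+\eps$ of ([G-K-L], Theorem 2.4).

\medskip
3) Neither $\lambda$ nor $1/c$ can be lowered. Let $X$ be $c_0$ with the norm
whose dual norm is $\|x^*\|=c\|x^*\|_1+(1-c)\|x^*\|_\infty$. Then $X$ is
$(1/c)$-isomorphic to $c_0$. Moreover $c^{-1}\|\cdot\|$ has property (K),
because $\|x^*+z_k^*\|_1=\|x^*\|_1+\|z_k^*\|_1+o(1)$ for weak-star null
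$(z_k^*)$ and $\|\cdot\|_\infty$ is weak-star lower semicontinuous. The unit
vectors are weakly null and of norm one in $X$, and the sum of any $n$ of them
has norm at least $n/(cn+1-c)$. If $T:X\to c_0$ has norm at most $1$, a
gliding hump argument produces such a sum whose image has norm at most
$1+1/n$. Hence every linear embedding of $X$ into $c_0$ has distortion at
least $1/c$.
\end{Rem}

\bigskip\bigskip
\centerline{REFERENCES}

\bigskip\noindent
[Al] D. ALSPACH, Quotients of $c_0$ are almost isometric to subspaces of
$c_0$, {\sl Proc. Amer. Math. Soc.}, 76 (1979), 285--288.

\medskip\noindent
[As] E. ASPLUND, Fr\'echet differentiability of convex functions, {\sl Acta
Math.}, 121 (1968), 31--47.

\medskip\noindent
[B-J-L-P-S] S. BATES, W.B. JOHNSON, J. LINDENSTRAUSS, D. PREISS,
G. SCHECHTMAN, Affine approximation of Lipschitz functions and nonlinear
quotients, {\sl Geom. Funct. Anal.}, 9 (1999), 1092--1127.

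\medskip\noindent
[B-L] F.P. BAUDIER, G. LANCIEN, Asymptotic and nonlinear geometries of Banach
spaces and their interactions, arXiv:2512.00817 (2025).

\medskip\noindent
[D] Y. DUTRIEUX, Lipschitz-quotients and the Kunen-Martin theorem,
{\sl Comment. Math. Univ. Carolin.}, 42 (2001), 641--648.

\medskip\noindent
[G-K-L] G. GODEFROY, N.J. KALTON, G. LANCIEN, Subspaces of $c_0(\mathbb N)$
and Lipschitz isomorphisms, {\sl Geom. Funct. Anal.}, 10 (2000), 798--820;
arXiv:math/9911016.

\medskip\noindent
[H-M] S. HEINRICH, P. MANKIEWICZ, Applications of ultrapowers to the uniform
and Lipschitz classification of Banach spaces, {\sl Studia Math.}, 73 (1982),
225--251.

\medskip\noindent
[J-L-P-S] W.B. JOHNSON, J. LINDENSTRAUSS, D. PREISS, G. SCHECHTMAN, Almost
Fr\'echet differentiability of Lipschitz mappings between infinite-dimensional
Banach spaces, {\sl Proc. London Math. Soc.}, 84 (2002), 711--746.

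\medskip\noindent
[J-L-S] W.B. JOHNSON, J. LINDENSTRAUSS, G. SCHECHTMAN, Banach spaces
determined by their uniform structures, {\sl Geom. Funct. Anal.}, 6 (1996),
430--470.

\medskip\noindent
[J-Z] W.B. JOHNSON, M. ZIPPIN, On subspaces of quotients of
$(\sum G_n)_{\ell_p}$ and $(\sum G_n)_{c_0}$, {\sl Israel J. Math.}, 13
(1972), 311--316.

\medskip\noindent
[K-W] N.J. KALTON, D. WERNER, Property $(M)$, $M$-ideals and almost isometric
structure of Banach spaces, {\sl J. reine angew. Math.}, 461 (1995), 137--178.

\medskip\noindent
[L-T] J. LINDENSTRAUSS, L. TZAFRIRI, Classical Banach spaces I,
{\sl Springer}, 1977.

\medskip\noindent
[O] OPENAI, Lipschitz equivalent separable Banach spaces need not be linearly
isomorphic, {\sl preprint} (2026), github.com/openai/math.

\medskip\noindent
[P] D. PREISS, Differentiability of Lipschitz functions on Banach spaces,
{\sl J. Funct. Anal.}, 91 (1990), 312--345.

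\end{document}
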